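\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ff}{\mathfrak F}

\begin{document}
\title{The $3^d$ conjecture for double chain polytopes and Hansen polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf 2020 Mathematics Subject Classification:} Primary 52B05; Secondary 05C17, 06A07.\\
{\bf Key words and phrases:} chain polytope, Hansen polytope, perfect graph, centrally symmetric polytope.}
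\begin{abstract}
Kalai's $3^d$ conjecture is proved for the Hansen polytope of every perfect graph, and hence for the double chain polytope of every finite poset. Such a polytope either is a Hanner polytope or has at least $3^d+16$ nonempty faces.
\end{abstract}
\maketitle

\section*{Introduction}
Hibi and Li \cite{HL} determined when Stanley's order polytope $\Oc(P)$ and chain polytope $\Cc(P)$ \cite{Stanley} are unimodularly equivalent, and conjectured an inequality between their face numbers. That inequality has been proved by Fourier \cite{Fourier}; see also \cite{Goel}. We turn to the centrally symmetric polytope built from $\Cc(P)$ and $-\Cc(P)$. It is the double chain polytope \cite{CFS} with both orders equal to that of $P$, and it is a special case of the polytope which Hansen \cite{Hansen} attached to a perfect graph.

Kalai \cite{Kalai} conjectured that a centrally symmetric $d$-polytope has at least $3^d$ nonempty faces. This is known for simplicial polytopes \cite{StanleyCS}, for $d\le4$ \cite{SWZ}, and for unconditional and locally anti-blocking polytopes \cite{CP,SW}. Hansen polytopes are a critical test case. They refute two stronger conjectures of Kalai \cite{SWZ}, and some of them, in arbitrarily high dimension, have only $3^d+16$ nonempty faces \cite{FHSZ}. The closest earlier work is that of Freij, Henze, Schmitt and Ziegler \cite{FHSZ}, who settled the case of split graphs. For a general perfect graph, the theorem of Sanyal and Winter \cite{SW} applies to a central section and gives $3^{d-1}$.

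In this paper the $3^d$ conjecture is proved for all Hansen polytopes, together with the case of equality and the sharp gap $16$ (Theorem \ref{main} and Corollary \ref{equality}). The idea of distinguishing faces by the signs of their coordinates comes from \cite{SW}. The new step is an induction on the vertices of the graph, which works whenever the graph is not split.

\section{The number of faces of Hansen polytopes}
Throughout, $G$ is a finite perfect graph on a set $V$ of $n$ vertices. Its induced subgraphs $G[J]$ are perfect, and so is its complement \cite{Lovasz}. The empty set counts both as a clique and as a stable set. We write $N(v)$ for the set of neighbors of $v$ and put $N[v]=N(v)\cup\{v\}$. A vertex $v\notin W$ is {\em complete} to $W$ if $W\subset N(v)$, and {\em anticomplete} to $W$ if $W\cap N(v)=\emptyset$. The graph is {\em split} if $V$ is the disjoint union of a clique and a stable set. We abbreviate $W\cup\{v\}$ and $W\setminus\{v\}$ to $W+v$ and $W-v$. For $y\in\RR^V$ we put $y(W)=\sum_{v\in W}y_v$.

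Let $\Cc(G)\subset\RR^V$ be the convex hull of the indicator vectors of the stable sets. Since $G$ is perfect, one has \cite{Chvatal}
\begin{equation}\label{stab}
\Cc(G)=\{y\in\RR^V_{\ge0}: y(Q)\le1\text{ for every clique }Q\}.
\end{equation}
For the comparability graph of a poset $P$ this is $\Cc(P)$.

The {\em twisted prism} $\Tc(\Pc)$ over a polytope $\Pc$ is the convex hull of $\{1\}\times\Pc$ and $\{-1\}\times(-\Pc)$. The {\em Hansen polytope} of $G$ is $\Hc(G)=\Tc(\Cc(G))$. It is centrally symmetric of dimension $d=n+1$. With $\ell_Q(t,y)=2y(Q)-t$, one has \cite{Hansen}
\begin{equation}\label{hansen}
\Hc(G)=\{(t,y): -1\le\ell_Q(t,y)\le1\text{ for every clique }Q\}.
\end{equation}
Indeed, for $t=2\lambda-1$ these inequalities say that $0\le\lambda\le1$ and that the positive and negative parts of $y$ lie in $\lambda\Cc(G)$ and $(1-\lambda)\Cc(G)$. Let $s(\Pc)$ denote the number of nonempty faces of $\Pc$, including $\Pc$ itself.

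A {\em closed pair} $F$ of $G$ consists of two families $\Sc(F)$ and $\Qc(F)$ such that
\begin{itemize}
\item $\Sc(F)$ is the family of all stable sets which meet every member of $\Qc(F)$;
\item $\Qc(F)$ is the family of all cliques which meet every member of $\Sc(F)$.
\end{itemize}
If each of some given stable sets meets each of some given cliques, then there is a closed pair containing all of them. The graph without vertices has two closed pairs, namely $(\{\emptyset\},\emptyset)$ and $(\emptyset,\{\emptyset\})$.

Let $X(F)$ be the union of the members of $\Sc(F)$, and $Y(F)$ that of the members of $\Qc(F)$. Put
\[
a(F)=X(F)\cap Y(F),\qquad f(F)=X(F)\setminus Y(F),\qquad b(F)=Y(F)\setminus X(F).
\]
The vertices in these sets have {\em type} $a$, $f$, $b$, and are called {\em active}, {\em free} and {\em blocked}, respectively. If $\Sc(F)\ne\emptyset$, the {\em barycenter} of $F$ is the average of the indicator vectors of the members of $\Sc(F)$. Its support is $X(F)$. A clique $Q$ is {\em tight} at $y$ if $y(Q)=1$. Thus $\Qc(F)$ is the family of cliques which are tight at the barycenter.

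Passing to the complement of $G$ exchanges $\Sc$ with $\Qc$, $X$ with $Y$, and $f$ with $b$. We call this symmetry {\em duality}.

\begin{Lemma}\label{basic}
{\rm (a)} For $y\in\Cc(G)$ there is a closed pair $F_y$ whose cliques are exactly those tight at $y$. The support of $y$ is contained in $X(F_y)$.

{\rm (b)} Every closed pair satisfies $X(F)\cup Y(F)=V$. Thus every vertex has a type.

{\rm (c)} Let $J\subset V$. The closed pairs $E$ of $G[J]$ correspond bijectively to the closed pairs $F$ of $G$ with $a(F)\subset J$, by
\[
\Sc(F)=\{S\text{ stable}: S\cap J\in\Sc(E)\},\qquad
\Qc(F)=\{Q\text{ a clique}: Q\cap J\in\Qc(E)\}.
\]
The types of the vertices of $J$ are preserved. A vertex outside $J$ is free if and only if it is anticomplete to a member of $\Sc(E)$, and blocked if and only if it is complete to a member of $\Qc(E)$.
\end{Lemma}

\begin{proof}
(a) Write $y$ as a convex combination, with positive coefficients, of indicator vectors of stable sets. A clique is tight at $y$ exactly when it meets all of these sets. Both assertions follow.

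(b) If $\Sc(F)=\emptyset$, then $Y(F)=V$. Otherwise let $y$ be the barycenter and let $v\notin Y(F)$. By \eqref{stab}, one can increase $y_v$ slightly without leaving $\Cc(G)$ or changing the tight cliques. Hence $v\in X(F)$ by (a).

(c) The displayed families contain $\Sc(E)$ and $\Qc(E)$, and each member of one meets each member of the other. It follows that they form a closed pair, whose types are as stated. No vertex outside $J$ is active, because a clique and a stable set cannot share two vertices.

Conversely, let $a(F)\subset J$. A member of $\Sc(F)$ and a member of $\Qc(F)$ always meet inside $J$. Hence a stable set $S$ belongs to $\Sc(F)$ if and only if $S\cap J$ does, and likewise for cliques. The members contained in $J$ therefore form a closed pair of $G[J]$ which gives $F$.
\end{proof}

From now on, a closed pair of an induced subgraph is also regarded as a closed pair of $G$. We call two closed pairs {\em opposite} if no vertex has the same type in both. Let $m(G)$ be the number of ordered pairs $(F,F')$ of opposite closed pairs of $G$. This number is invariant under duality, and it equals $4$ when $n=0$.

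\begin{Lemma}\label{faces}
One has $s(\Hc(G))+1\ge\sum_{J\subset V}m(G[J])$.
\end{Lemma}

\begin{proof}
Let $F$ and $F'$ be closed pairs of $G[J]$ which are opposite in $G[J]$. If $\Sc(F)=\Sc(F')=\emptyset$, then every vertex is blocked in both, so $J=\emptyset$. We discard this one triple $(J,F,F')$ and attach distinct nonempty faces to all the others.

Let $J_+$ consist of the vertices of $J$ whose types in $(F,F')$ are $(a,f)$, $(a,b)$ or $(f,b)$, and let $J_-=J\setminus J_+$. Then
\[
a(F)\subset J_+\subset X(F),\qquad a(F')\subset J_-\subset X(F').
\]
Let $x\in\Cc(G)$ agree with the barycenter of $F$ on $J_+$ and vanish elsewhere. Define $x'$ in the same way from $F'$ and $J_-$. Put $\lambda=0$ if $\Sc(F)=\emptyset$, in which case $J_+=\emptyset$ and $x=0$. Similarly put $\lambda=1$ if $\Sc(F')=\emptyset$, and put $\lambda=1/2$ otherwise. Let $\Phi$ be the smallest face of $\Hc(G)$ containing
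\[
p=\lambda(1,x)-(1-\lambda)(1,x').
\]
For a clique $Q\subset J_+$ one has $\ell_Q(p)=1-2\lambda(1-x(Q))$. Together with the symmetric computation, this gives
\begin{equation}\label{recover}
\begin{aligned}
\ell_Q=1\text{ on }\Phi&\iff Q\in\Qc(F)&&\text{for }Q\subset J_+,\\
\ell_Q=-1\text{ on }\Phi&\iff Q\in\Qc(F')&&\text{for }Q\subset J_-.
\end{aligned}
\end{equation}

We examine the sign of the coordinate $y_v$ on $\Phi$. Let $v\in J_+$, so that $y_v>0$ at $p$. If $v\in a(F)$, then Lemma \ref{basic}(c) gives $Q\in\Qc(F)$ with $v\in Q\subset a(F)$, and $2y_v=\ell_Q-\ell_{Q-v}\ge0$ on $\Phi$. Otherwise $v$ is blocked in $F'$, hence complete to some $Q\in\Qc(F')$ with $Q\subset a(F')$. Then $2y_v=\ell_{Q+v}-\ell_Q\ge0$ on $\Phi$. Thus $y_v$ is nonnegative and not identically zero on $\Phi$. For $v\in J_-$ it is likewise nonpositive and not identically zero.

Let $v\notin J$. If $\ell_Q(p)=\pm1$ for some clique $Q\ni v$, then $\ell_{Q-v}(p)$ has the same value, and $y_v=0$ on $\Phi$. If there is no such clique, then by \eqref{hansen} the point $p$ can be moved inside $\Hc(G)$ in both directions of the $v$-th axis. In this case $y_v$ takes both signs on $\Phi$.

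Hence $\Phi$ determines $J_+$ and $J_-$. By \eqref{recover} and Lemma \ref{basic}(c), it also determines $F$ and $F'$.
\end{proof}

Since $\sum_{J\subset V}2^{|J|}=3^n$, our task is to prove that $m(G)\ge3\cdot2^n$. We begin with split graphs. The following is the form of the lower bound of \cite{FHSZ} which the induction requires.

\begin{Lemma}\label{split}
Suppose that $V$ is the disjoint union of a clique $K$ and a stable set $I$. Then $m(G)\ge3\cdot2^n$. If every vertex of $K$ has a neighbor in $I$ and every vertex of $I$ has a non-neighbor in $K$, then $m(G)\ge4\cdot2^n$.
\end{Lemma}

\begin{proof}
At least one of the two extra conditions holds. By duality we may assume that every vertex of $K$ has a neighbor in $I$.

Let $J\subset V$. Each stable set $J\setminus N(k)$ with $k\in K\cap J$ meets each clique $J\cap N[i]$ with $i\in I\cap J$. Moreover, $I\cap J$ meets all these cliques, and $K\cap J$ meets all these stable sets. Choose a closed pair $F^0_J$ of $G[J]$ containing the two families and the stable set $I\cap J$. Choose a closed pair $F^1_J$ of $G[J]$ containing the two families and the clique $K\cap J$. They are distinct, since $I\cap K=\emptyset$. As closed pairs of $G$, they have the following properties.
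\begin{itemize}
\item In both, $K\cap J\subset X$ and $I\cap J\subset Y$, and no vertex outside $J$ is active.
\item In $F^0_J$ no vertex of $I$ is blocked, and no vertex of $K$ with a neighbor in $I\cap J$ is free.
\item In $F^1_J$ no vertex of $K$ is free, and no vertex of $I$ with a non-neighbor in $K\cap J$ is blocked.
\end{itemize}

Consider $(F^\alpha_J,F^\beta_{V\setminus J})$ with $\alpha,\beta\in\{0,1\}$. By the first property, a vertex with equal types is a vertex of $I$ blocked in both or a vertex of $K$ free in both. The latter never occurs. The former occurs only if $\alpha=\beta=1$ and the vertex is complete to $K$. So each $J$ gives at least three opposite pairs, and four under both extra conditions.

The set $J$ is recovered from any of these opposite pairs. It consists of the vertices active in the first member, the vertices of $I$ with types $(b,f)$, and the vertices of $K$ with types $(f,b)$.
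\end{proof}

\section{Deletion of a vertex}
A closed pair of a graph is {\em full} if every vertex of that graph is active.

\begin{Lemma}\label{full}
The graph $G$ has a full closed pair. The members of a full closed pair are maximal stable sets and maximal cliques. If $G$ has only one full closed pair, then it contains all maximal stable sets and all maximal cliques.
\end{Lemma}

\begin{proof}
We may assume that $V\ne\emptyset$. Let $Q$ be a maximal clique. Every vertex lies in a stable set which meets $Q$, so there is $y\in\Cc(G)$ with positive coordinates and $y(Q)=1$. Increase the coordinates of $y$ one after another as far as possible inside $\Cc(G)$. By \eqref{stab}, every vertex now lies in a tight clique. Thus $F_y$ is full and contains $Q$. Dually, every maximal stable set belongs to a full closed pair. This proves the first and third assertions.

Let $F$ be full, $S\in\Sc(F)$ and $v\notin S$. Since $v$ lies in a clique which meets $S$, it has a neighbor in $S$. So $S$ is maximal. The case of cliques is dual.
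\end{proof}

\begin{Lemma}\label{extend}
Let $u\in V$ and let $E$ be a closed pair of $G-u$. There is a closed pair $E^+$ of $G$ such that $u\in Y(E^+)$, $X(E)\subset X(E^+)$, and the cliques of $E^+$ which avoid $u$ are exactly the cliques of $E$ in $G-u$. If $u$ is free in $E$, then it is active in $E^+$.
\end{Lemma}

\begin{proof}
If $u$ is blocked in $E$, take $E$ itself. Otherwise let $y$ be the barycenter of $E$ in $G-u$, with $y_u=0$. No clique containing $u$ is tight at $y$. Increase $y_u$ until such a clique becomes tight, and take $E^+=F_y$.
\end{proof}

For disjoint sets $K,I\subset V$, let $\nu(K,I)$ be the number of closed pairs $F$ of $G[K\cup I]$ with $K\subset X(F)$ and $I\subset Y(F)$.

\begin{Lemma}\label{nu}
{\rm (a)} The number $\nu(K,I)$ is positive and even.

{\rm (b)} It does not decrease when a new vertex is added to $K$ or to $I$.

{\rm (c)} If $\nu(K,I)=2$, then $K$ is a clique and $I$ is stable.
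\end{Lemma}

\begin{proof}
(a) We may assume that $K\cup I=V$. Positivity follows from Lemma \ref{full}.

Call a nonempty face of $\Cc(G)$ {\em covered} if every vertex of $I$ lies in a clique which is tight on the face. Let $U=\{w\in\RR^V: w_i>0\text{ for all }i\in I\}$. By \eqref{stab}, the face on which a functional $w\in U$ is maximal is covered. Every covered face arises in this way: take a functional whose set of maximizers is that face, and add to it a large multiple of the sum of the indicator vectors of the tight cliques.

Hence the covered faces correspond to the parts of a partition of the open convex set $U$ into relatively open polyhedral cones. The Euler characteristic with compact support is additive, and it equals $\pm1$ for $U$ and for each part. So the number of covered faces is odd.

For $K'\subset K$, the covered faces on which all coordinates in $K'$ vanish are the covered faces of $\Cc(G[V\setminus K'])$. Their number is odd as well. By inclusion and exclusion, the number of covered faces on which no coordinate in $K$ vanishes identically is congruent to $2^{|K|}$ modulo $2$.

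Such a face is cut out by its tight cliques alone. Indeed, if $y_v=0$ on the face, then $v\in I$, so $v$ lies in a tight clique $Q$, and $Q-v$ is tight too. These faces therefore correspond bijectively to the closed pairs with $\Sc(F)\ne\emptyset$ which are counted by $\nu(K,I)$. The closed pair with $\Sc(F)=\emptyset$ is counted exactly when $K=\emptyset$. In either case the total is even.

(b) For a vertex added to $I$, use the injection $E\mapsto E^+$ of Lemma \ref{extend}. The other case is dual.

(c) The five closed pairs of a single edge have the types $ff$, $aa$, $ab$, $ba$, $bb$. Thus $\nu(\emptyset,\{i,j\})=4$ for adjacent $i$ and $j$. Now use (b) and duality.
\end{proof}

Let $\deg_G F$ be the number of closed pairs of $G$ opposite to $F$. By Lemma \ref{basic},
\[
\deg_G F=\nu(b(F),f(F)),\qquad m(G)=\sum_F\deg_G F.
\]
Fix $u\in V$. For $A\subset V-u$, put
\begin{equation}\label{delta}
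\delta(A)=\sum_{a(F)=A+u}\deg_G F+\sum_{a(E)=A}\bigl(\deg_G E-\deg_{G-u}E\bigr),
\end{equation}
where $F$ runs over closed pairs of $G$ and $E$ over closed pairs of $G-u$. Then
\begin{equation}\label{difference}
m(G)-m(G-u)=\sum_{A\subset V-u}\delta(A).
\end{equation}
By Lemmas \ref{full} and \ref{nu}, all terms of \eqref{delta} are even and nonnegative, and the first sum is positive. Hence either $\delta(A)=2$ or $\delta(A)\ge4$. We want the average of $\delta$ to be at least $3$, so we study the first possibility.

\begin{Lemma}\label{small}
Suppose that $\delta(A)=2$, and let $R=V\setminus(A+u)$. Then $G[A+u]$ has exactly one full closed pair $F$, and $R$ is the disjoint union of the clique $K_R=b(F)$ and the stable set $I_R=f(F)$. Moreover, let $E$ be any full closed pair of $G[A]$.
\begin{enumerate}
\item[(a)] If $u$ is free in $E$, then $u$ is anticomplete to $I_R$.
\item[(b)] If $u$ is blocked in $E$, then $u$ is complete to $K_R$.
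\end{enumerate}
\end{Lemma}

\begin{proof}
The first sum in \eqref{delta} has a single term, equal to $2$, and all terms of the second sum vanish. The first assertion thus follows from Lemma \ref{nu}(c). By duality it remains to prove (a).

Let $u$ be free in $E$. The extension $E^+$ of $E$ to $G[A+u]$ is full, so it equals $F$. Put $K'=b(E)\cap R$ and $I'=f(E)\cap R$. In $G[A+u]$, the cliques of $F$ are those of $E$ in $G[A]$ together with some cliques containing $u$. Hence Lemma \ref{basic}(c) gives
\[
K'\subset K_R,\qquad I_R\subset I'\subset I_R\cup(K_R\cap N(u)).
\]
Since $\deg_GE=\deg_{G-u}E$, we have $\nu(K',I'+u)=\nu(K',I')$. So every closed pair counted by $\nu(K',I'+u)$ has the form $D^+$, where $D$ is counted by $\nu(K',I')$.

Consider the following stable sets and cliques of $G[R+u]$:
\begin{align*}
S_0&=\{u\}\cup(I_R\setminus N(u)),\\
S_k&=\{k\}\cup(I_R\setminus N(k))&&\text{for }k\in K_R\cap N(u),\\
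S_k&=\{k,u\}\cup\bigl(I_R\setminus(N(k)\cup N(u))\bigr)&&\text{for }k\in K_R\setminus N(u),\\
Q_0&=\{u\}\cup(K_R\cap N(u)),\\
Q_j&=\{j\}\cup(K_R\cap N(j))&&\text{for }j\in I_R\setminus N(u),\\
Q_j&=\{j,u\}\cup(K_R\cap N(j)\cap N(u))&&\text{for }j\in I_R\cap N(u).
\end{align*}
Each of these stable sets meets each of these cliques, in $u$, $k$ or $j$. A closed pair containing all of them is counted by $\nu(K',I'+u)$, so it equals some $D^+$.

Let $i\in I_R$. Since $i\in Y(D)$, the vertex $i$ lies in a clique of $D^+$ which avoids $u$. This clique is contained in $K_R+i$ and meets $S_0$. Hence $i\in S_0$, that is, $i\notin N(u)$.
\end{proof}

A {\em frame} of $G$ with {\em pivot} $u$ is a quadruple $(A_1,A_2,K,I)$ of subsets of $V$, where $A_1\cup A_2=V$, $A_1\cap A_2=\{u\}$ and $I=V\setminus K$, such that the following hold for $h=1,2$.
\begin{enumerate}
\item[(F1)] $K\cap A_h$ is a clique and $I\cap A_h$ is stable.
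\item[(F2)] In $G[A_h]$, every maximal clique meets every maximal stable set.
\item[(F3)] Every vertex of $K\setminus A_h$ is complete to a maximal clique of $G[A_h]$, and every vertex of $I\setminus A_h$ is anticomplete to a maximal stable set of $G[A_h]$.
\end{enumerate}
We call $A_1,A_2$ the {\em sides} and $K,I$ the {\em classes} of the frame. Duality preserves frames and exchanges their classes.

\begin{Corollary}\label{step}
If $n\ge2$ and $u$ is not the pivot of any frame, then
\[
m(G)\ge m(G-u)+3\cdot2^{n-1}.
\]
\end{Corollary}

\begin{proof}
The subsets of $V-u$ form $2^{n-2}$ complementary pairs $\{A,R\}$. By \eqref{difference}, it suffices to exclude $\delta(A)=\delta(R)=2$. Suppose that these equalities hold. Lemma \ref{small} gives partitions $R=K_R\cup I_R$ and $A=K_A\cup I_A$. We claim that $u$ is anticomplete to $I_A\cup I_R$ or complete to $K_A\cup K_R$.

Choose full closed pairs $E$ of $G[A]$ and $E'$ of $G[R]$. If $u$ has the same type in both, the claim follows from Lemma \ref{small}. Otherwise we may assume that $u$ is free in $E$ and blocked in $E'$. Then $u$ is anticomplete to $I_R$, complete to $K_A$, and anticomplete to a maximal stable set $S$ of $G[A]$. Since $S$ misses $K_A$, it equals $I_A$. This proves the claim.

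Add $u$ to $I_A\cup I_R$ if it is anticomplete to this set, and to $K_A\cup K_R$ otherwise. With the sides $A+u$ and $R+u$, condition (F1) holds. Conditions (F2) and (F3) follow from Lemmas \ref{full} and \ref{basic}(c), because each side has only one full closed pair. We have found a frame with pivot $u$, a contradiction.
\end{proof}

\section{The $3^d$ inequality}
A {\em defect} of a frame $(A_1,A_2,K,I)$ is a pair of non-adjacent vertices of $K$ or a pair of adjacent vertices of $I$. By (F1), no side contains both ends of a defect. In particular the pivot lies in no defect.

Let $v\in K$ lie in a defect $\{v,v'\}$, say with $v\in A_1\setminus A_2$. By (F3), $v$ is complete to a maximal clique of $G[A_2]$. This clique omits $v'\in K\cap A_2$, so it is not contained in $K$. It therefore contains some $j\in I\cap A_2$, and by (F1) it equals $N[j]\cap A_2$. We call any $j\in I\cap A_2$ with
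\[
N[j]\cap A_2\subset N(v)
\]
a {\em witness} of $v$. Such a vertex is adjacent to $v$ and not to $v'$. Its neighbors outside $N[v]$ lie in $A_1\setminus A_2$, so (F1) gives
\begin{equation}\label{witness}
N(j)\setminus N[v]\subset I\cap(A_1\setminus A_2).
\end{equation}
Dually, if $z\in I\cap A_1$ lies in a defect, then it has a witness, which is a vertex $c\in K\cap A_2$ not adjacent to $z$ with $N(z)\cap A_2\subset N(c)$.

\begin{Lemma}\label{rigid}
Let $\Ff=(A_1,A_2,K,I)$ and $\Ff'=(B_1,B_2,K',I')$ be frames. Call a vertex {\em moved} if it lies in a defect of $\Ff$ and belongs to $(K\cap I')\cup(I\cap K')$. If some vertex is moved, then the pivot of $\Ff'$ is moved.
\end{Lemma}

\begin{proof}
Suppose that the pivot of $\Ff'$ is not moved. Then each moved vertex lies in exactly one side of each frame. Let $v$ be any moved vertex and $j$ any witness of $v$; all witnesses refer to $\Ff$. By duality and renumbering, we may assume that $v\in K\cap I'$, $v\in A_1\setminus A_2$ and $v\in B_1\setminus B_2$. By (F3), $v$ is anticomplete to a maximal stable set $S$ of $G[B_2]$.

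{\bf (First step)} {\em There is $z\in S$ which is adjacent to $j$ but not to $v$. It lies in $I\cap(A_1\setminus A_2)$, and at least one of $j$ and $z$ belongs to $K'$.}

Note that $j\notin S$. If $j\in B_2$, then $j$ has a neighbor $z\in S$ by maximality, and (F1) puts $j$ or $z$ into $K'$. If $j\notin B_2$, then $j\in K'$, since $j\in B_1$ is adjacent to $v$. So $j$ is complete to a maximal clique of $G[B_2]$, which meets $S$ in a vertex $z$ by (F2). In both cases \eqref{witness} applies to $z$. In particular $\{j,z\}$ is a defect of $\Ff$.

Fix a witness $c\in K\cap A_2$ of $z$. It is adjacent to $j$, since $j\in N(z)\cap A_2$. Hence it is also adjacent to $v$.

{\bf (Second step)} {\em The witness $j$ is moved.}

Suppose that $j\in I'$. Then $z\in K'$ is moved, and so $z\in B_2\setminus B_1$. Apply the dual of the first step to $z$ and its witness $c$. We obtain $r\in K\cap A_1\cap B_1$, adjacent to $z$, such that $c$ or $r$ belongs to $I'$. As $v$ is not adjacent to $z$, we have $r\ne v$. Thus $r$ and $v$ are adjacent, both being in $K\cap A_1$. Since both lie in $B_1$, this forces $r\in K'$, and therefore $c\in I'$. Now $v,j,c$ form a triangle in $I'$. This is impossible, because $I'$ is a union of two stable sets.

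{\bf (Third step)} We have shown that every witness of every moved vertex is moved. Let $k\in K\cap A_1$ be a witness of the moved vertex $j$. Then $k\in I'$, and $k$ is adjacent to $v$ and $z$, which lie in $N(j)\cap A_1$. Adjacency to $v$ gives $k\in B_2$, and adjacency to $z$ then gives $z\in K'$.

So $z$ is moved, and its witness $c$ belongs to $I'$. Since $c$ is adjacent to $v$, it lies in $B_2$. The stable set $S$ contains $z\in K'$, so $S-z\subset I'\cap B_2$. Hence $c$ has no neighbor in $S$, and $c\in S$ by maximality. But $v$ is adjacent to $c$ and anticomplete to $S$. This contradiction shows that no vertex is moved.
\end{proof}

\begin{Lemma}\label{pivot}
If $G$ is not split, then some vertex is not the pivot of any frame.
\end{Lemma}

\begin{proof}
Suppose that every vertex is a pivot. Choose a frame $\Ff=(A_1,A_2,K,I)$ with the fewest defects, and let $u$ be its pivot. By duality assume that $u\in I$. Since $G$ is not split, $\Ff$ has a defect.

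Let $v$ be any vertex in a defect of $\Ff$, and let $\Ff'=(B_1,B_2,K',I')$ be a frame with pivot $v$. That defect is not a defect of $\Ff'$, so one of its ends changes class. By Lemma \ref{rigid}, $v$ changes class. By the choice of $\Ff$, some defect of $\Ff'$ is not a defect of $\Ff$. Lemma \ref{rigid}, with the two frames exchanged, shows that $u\in K'$.

If $v$ were in $I$, then $v\in K'$, and $\{u,v\}$ would be a defect of one of the two frames containing its pivot. Hence $v\in K\cap I'$. As $v$ was arbitrary, all defects of $\Ff$ lie in $K$.

Let $j$ be a witness of $v$. Since $I$ is stable, \eqref{witness} gives $N[j]\subset N[v]$. We claim that equality holds. The pivot $v$ of $\Ff'$ lies in $I'$, so $N(v)\subset K'$. Thus $N[v]\cap B_1$ and $N[v]\cap B_2$ are cliques, and $j\in K'$. Say $j\in B_1\setminus B_2$. Then $N[v]\cap B_1\subset N[j]$. By (F3), $j$ is complete to a maximal clique of $G[B_2]$. This clique is contained in the clique $N[v]\cap B_2$, and so equals it. Hence $N[j]=N[v]$.

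Say $v\in A_1$, so that $j\in I\cap A_2$. If $j\ne u$, then $j\notin A_1$, and by (F3) some maximal stable set of $G[A_1]$ misses $N[j]=N[v]$. This is impossible, since $v$ could be added to it. Therefore $j=u$.

We conclude that $u$ is a witness of both ends of a defect. But a witness of one end is adjacent to that end and not to the other, a contradiction.
\end{proof}

Write $P_4$, $C_4$ and $2K_2$ for the path, the cycle and the perfect matching on four vertices. We can now prove the main result.

\begin{Theorem}\label{main}
Let $G$ be a perfect graph on $d-1$ vertices. Let $p$ be the number of its induced subgraphs isomorphic to $P_4$, and $q$ the number of those isomorphic to $C_4$ or $2K_2$. Then
\[
s(\Hc(G))\ge3^d+16p+24q.
\]
In particular, every Hansen polytope satisfies Kalai's $3^d$ conjecture.
\end{Theorem}

\begin{proof}
We first show by induction on $n$ that $m(G)\ge3\cdot2^n$ for every perfect graph on $n$ vertices. For split graphs this is Lemma \ref{split}. If $G$ is not split, then $n\ge2$, and Lemma \ref{pivot} and Corollary \ref{step} give a vertex $u$ with
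\[
m(G)\ge m(G-u)+3\cdot2^{n-1}\ge3\cdot2^n.
\]

Thus $m(G[J])-3\cdot2^{|J|}\ge0$ for every $J\subset V$. This difference equals $1$ for $J=\emptyset$. It is at least $16$ when $G[J]$ is $P_4$, by the second assertion of Lemma \ref{split}. It equals $24$ when $G[J]$ is $2K_2$ or its complement $C_4$, by Example \ref{example} below. Lemma \ref{faces} now yields
\[
s(\Hc(G))+1\ge3\sum_{J\subset V}2^{|J|}+1+16p+24q=3^d+1+16p+24q.\qedhere
\]
\end{proof}

\begin{Example}\label{example}
Let $G=2K_2$. A closed pair with $\Sc(F)\ne\emptyset$ is given by choosing one of the types $ff$, $aa$, $ab$, $ba$ on each edge. Among these four words there are $8$ ordered pairs which differ in both letters, and this gives $64$ ordered opposite pairs. The remaining closed pair $bbbb$ is opposite to the four closed pairs without the letter $b$. Hence $m(G)=72$.

Here $\Cc(G)$ is a product of two triangles, and the middle section of $\Hc(G)$ is a product of two hexagons. So $s(\Hc(G))=2\cdot7^2+13^2=267=3^5+24$, and Theorem \ref{main} holds with equality.
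\end{Example}

Recall that {\em Hanner polytopes} are obtained, up to linear equivalence, from symmetric segments by taking products and polars. In dimension $d$ they have exactly $3^d$ nonempty faces. A {\em threshold graph} is a graph with no induced $P_4$, $C_4$ or $2K_2$, and its Hansen polytope is a Hanner polytope \cite{FHSZ}. Theorem \ref{main} therefore implies the following.

\begin{Corollary}\label{equality}
For a perfect graph $G$ on $d-1$ vertices, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Hc(G)$ is a Hanner polytope;
\item[(ii)] $s(\Hc(G))=3^d$;
\item[(iii)] $s(\Hc(G))<3^d+16$;
\item[(iv)] $G$ is a threshold graph.
\end{enumerate}
\end{Corollary}

The examples of \cite{FHSZ} show that the constant $16$ cannot be increased.

\begin{Corollary}\label{poset}
For every poset $P$ with $d-1$ elements, the double chain polytope $\Tc(\Cc(P))$ has at least $3^d$ nonempty faces. It is a Hanner polytope if the comparability graph of $P$ is a threshold graph, and it has at least $3^d+16$ nonempty faces otherwise.
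\end{Corollary}

Affinely equivalent polytopes have linearly equivalent twisted prisms. By \cite{HL}, Corollary \ref{poset} thus also holds for $\Tc(\Oc(P))$ when $P$ does not contain the five-element X-shaped poset. Our method does not reach the remaining order polytopes, for which we propose the following strengthening of a special case of Kalai's conjecture.

\begin{Conjecture}
For every poset $P$ with $d-1$ elements, $\Tc(\Oc(P))$ either is a Hanner polytope or has at least $3^d+16$ nonempty faces.
\end{Conjecture}

\end{document}
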